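\documentclass[a4paper,12pt,twoside]{amsart}

\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bft}{\mathbf{t}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Arf}{Arf}

\title[]{Contactomorphic Brieskorn manifolds with different exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give infinitely many pairs
of contactomorphic five-dimensional Brieskorn manifolds
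with different exponents.
This shows that the contact link
of an isolated hypersurface threefold singularity
determines neither the multiplicity nor the Milnor number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Given a sequence $a=(a_0,\ldots,a_n)$ of integers greater than one,
the \emph{Brieskorn manifold}
\begin{align}
\Sigma(a) \coloneqq
\{ x \in \bC^{n+1} \mid x_0^{a_0}+\cdots+x_n^{a_n}=0, \ \|x\|=1 \}
\end{align}
is a contact manifold of dimension $2n-1$,
whose contact structure consists of the complex tangencies.
The basic classification problem for these manifolds
is whether the contact structure determines the exponents up to permutation.

\subsection{}
In dimension three this is a topological problem,
since the contact structure on the link of a normal surface singularity
depends only on the oriented manifold \cite{CNP}.
The answer is negative there,
as $\Sigma(2,9,18)$ and $\Sigma(3,5,15)$ are the same circle bundle \cite{Mil}.

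\subsection{}
In higher dimensions
the contact structure is much finer than the topology,
and the known results point to a positive answer.
Ustilovsky \cite{Ust} distinguished infinitely many Brieskorn contact structures
on $S^{4k+1}$,
and many more families are treated in \cite{BMvK}
and in the survey \cite{KvK}.
Uebler \cite{Ueb} distinguished the manifolds $\Sigma(2l,2,2,2)$,
which have the same contact homology.
Following work of Evans and Lekili \cite{EL},
it is proved in \cite{APZ}
that invertible $cA_n$ singularities with contactomorphic links
are deformation equivalent,
and have the same Milnor number.
To our knowledge,
no two Brieskorn manifolds of dimension at least five
with different exponents
were known to be contactomorphic.

\subsection{}
We show that the answer is negative in dimension five.
For a sequence $w=(w_0,\ldots,w_3)$ of divisors of an integer $d$,
write $d/w \coloneqq (d/w_0,\ldots,d/w_3)$.

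\begin{theorem} \label{th:main}
Let each of $w$ and $w'$ be a quadruple
of pairwise coprime odd positive integers,
and assume
\begin{align} \label{eq:hypothesis}
\sum_{i=0}^3 w_i = \sum_{i=0}^3 w_i', \qquad
\sum_{i=0}^3 w_i^2 = \sum_{i=0}^3 (w_i')^2, \qquad
\prod_{i=0}^3 w_i = \prod_{i=0}^3 w_i'.
\end{align}
Then $\Sigma(d/w)$ and $\Sigma(d/w')$ are contactomorphic
for every sufficiently divisible $d$.
The contactomorphism can be chosen to be equivariant
for the circle actions with weights $w$ and $w'$.
\end{theorem}

\subsection{}
For a positive integer $r \equiv 18 \pmod{2310}$, set
\begin{align}
w^\pm \coloneqq \bigl( r \mp 1, \ 5(r \pm 5), \ 7(r \mp 5), \ 11(r \pm 1) \bigr).
\end{align}
The sum $24r$,
the sum of squares $196r^2+1972$,
and the product $385(r^2-1)(r^2-25)$
do not depend on the sign.
The four integers $r \pm 1$, $r \pm 5$
are prime to $2310 = 2 \cdot 3 \cdot 5 \cdot 7 \cdot 11$,
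and hence to each other,
so that Theorem \ref{th:main} applies.
The first case is
\begin{align}
w^+ = (17,115,91,209), \qquad w^- = (19,65,161,187).
\end{align}
The singularities with exponents $d/w^\pm$
have multiplicities $d/(11(r \pm 1))$
and Milnor numbers $\prod_i (d/w_i^\pm-1)$.
The Milnor numbers are different,
since the polynomials $\prod_i (d-w_i^\pm)$ in $d$ are distinct
and differ only in the linear term.
This gives the following:

\begin{corollary} \label{cr:main}
There are infinitely many pairs of Brieskorn--Pham singularities in four variables
which have contactomorphic links,
different multiplicities,
and different Milnor numbers.
\end{corollary}

In particular,
the two Milnor fibers are Stein fillings of one contact manifold
with different Betti numbers.

\subsection{}
We deduce Theorem \ref{th:main}
from a symplectomorphism between the Fermat surfaces of degree $d$
in $\bP(w)$ and $\bP(w')$.
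The closest result of this kind that we know of
is due to Akhmedov, Auroux, and Katzarkov \cite{AAK},
who use Lefschetz fibrations to identify
the canonical symplectic forms on homeomorphic Horikawa surfaces.
The use of coincidences of power sums
to produce diffeomorphic complete intersections
goes back to Libgober and Wood \cite{LW}.

\subsection{}
The proof takes four sections.

\subsubsection{}
In Section \ref{sc:framed},
we give a criterion for two factorizations in a framed mapping class group
to have Hurwitz equivalent powers.
It combines results of Randal-Williams \cite{RW}
and Calderon and Salter \cite{CS}
with the stabilization argument of Conway and Parker
(see \cite{FV,Woo}).
Auroux \cite{Aur} used a stabilization of this type
for Lefschetz fibrations with closed fibers.

\subsubsection{}
In Section \ref{sc:vanishing},
we find a weighted homogeneous map $s \colon \bC^4 \to \bC^3$
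whose monodromy group is a whole framed mapping class group.
We start from the theorem of Portilla Cuadrado and Salter \cite{PS} on plane curves
and add one variable at a time.
The idea of obtaining the new vanishing cycles from tacnodes
is taken from Banerjee and Salter \cite{BS}.

\subsubsection{}
In Section \ref{sc:fibration},
we degenerate the two Fermat surfaces
to hypersurfaces $F(s)=0$ and $F(s')=0$
for a common polynomial $F$,
and identify Lefschetz fibrations on them.

\subsubsection{}
In Section \ref{sc:symplectic},
we turn this identification into a symplectomorphism,
by the method of Thurston and Gompf \cite{Gom}
and a local smoothing in the spirit of \cite{Cat}.

\subsubsection{Remark}
The argument gives no explicit value of $d$.
It does not address Brieskorn homotopy spheres,
or Brieskorn manifolds of dimension greater than five.

\section{Factorizations in framed mapping class groups} \label{sc:framed}

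Let $C$ be a compact connected oriented surface of genus $g$
with boundary components $\partial_0,\ldots,\partial_{n-1}$, where $n \ge 1$,
and let $\Mod(C)$ be its mapping class group relative to the boundary.
A \emph{framing} $\phi$ is a nowhere vanishing vector field,
taken up to homotopy relative to $\partial C$.
We write $G_\phi \subset \Mod(C)$ for its stabilizer,
and $\phi(c)$ for the winding number of an oriented simple closed curve $c$.
The Dehn twist along $c$ changes the winding number of a curve or an arc $c'$
by $\pm (c \cdot c') \phi(c)$,
so that it belongs to $G_\phi$ if $\phi(c)=0$.
We call $c$ \emph{admissible}
if it is non-separating and $\phi(c)=0$.

An \emph{assemblage} on $C$ is a sequence $c_1,\ldots,c_l$
of simple closed curves of winding number zero such that
\begin{itemize}
\item
$c_1,\ldots,c_{10}$ intersect according to the tree $T_{2,3,7}$,
so that a regular neighborhood $S_{10}$ of their union
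has genus five and one boundary component,
\item
for $j>10$,
the intersection $c_j \cap S_{j-1}$ is a single arc
which does not separate $S_{j-1}$,
and $S_j$ is a regular neighborhood of $S_{j-1} \cup c_j$, and
\item
$S_l$ is the complement of a collar of $\partial C$.
\end{itemize}
This is a special case of a $5$-assemblage of type $E$ in the sense of \cite{CS}.
We use the following known results.

\begin{theorem} \label{th:known}
\leavevmode
\begin{enumerate}
\item \label{it:arf}
\textup{(\cite[Theorem 2.9]{RW})}
If $g \ge 2$,
then the framings which agree with $\phi$ on $\partial C$
form two $\Mod(C)$-orbits.
They are distinguished by
\begin{align} \label{eq:arf}
\Arf = \sum_{i=1}^g q(a_i)q(b_i) + \sum_{j=1}^{n-1} q(r_j) q(\partial_j) \pmod 2.
\end{align}
Here $(a_i,b_i)$ is a geometric symplectic basis,
the $r_j$ are arcs from $\partial_0$ to $\partial_j$ in its complement,
$q$ of a closed curve is its winding number minus one,
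and $q(r_j)$ is the winding number normalized to be an integer.
\item \label{it:H2}
\textup{(\cite[Section 1.1]{RW})}
If $g \ge 10$, then $H_2(G_\phi;\bQ)=0$.
\item \label{it:generation}
\textup{(\cite[Theorem B]{CS})}
The Dehn twists along an assemblage generate $G_\phi$.
\item \label{it:transitive}
\textup{(\cite[Proposition 2.15]{CS})}
If $g \ge 5$, then $G_\phi$ acts transitively
on the isotopy classes of admissible curves.
\end{enumerate}
\end{theorem}

\begin{lemma} \label{lm:assemblage}
Every framed surface of genus at least six has an assemblage.
\end{lemma}

\begin{proof}
Embed $S_{10}$ in $C$,
and frame it so that its ten curves have winding number zero.
This framing extends to $C$ with the given boundary values.
Since the complement of $S_{10}$ has positive genus,
the extension can have either value of \eqref{eq:arf}.
By Theorem \ref{th:known}\eqref{it:arf},
we may change the embedding so that the extension is $\phi$.

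A pair of pants in $S_{10}$ with two disjoint curves $c_i$ as boundary components
has a non-separating third boundary component $b$ with $\phi(b)=\pm 1$.
The surface $C$ is obtained from $S_{10}$ by attaching $1$-handles one at a time.
Close up the core of each handle by an arc
in the preceding subsurface which crosses $b$ exactly once.
Such an arc is non-separating,
and a power of the twist along $b$
makes the winding number of the resulting curve zero.
\end{proof}

\begin{lemma} \label{lm:identification}
Let $\phi$ and $\phi'$ be framings of $C$ which agree on $\partial C$.
If $g \ge 2$, $n \ge 2$, and $\phi(\partial_1)$ is even,
then some element of $\Mod(C)$ conjugates $G_\phi$ to $G_{\phi'}$
and carries the admissible curves for $\phi$ to those for $\phi'$.
\end{lemma}

\begin{proof}
Modify $\phi'$ by one full rotation across a collar of $\partial_1$.
This changes neither $G_{\phi'}$ nor the winding numbers of closed curves.
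It changes $q(r_1)$ by one,
and hence changes \eqref{eq:arf} since $q(\partial_1)$ is odd.
So $\phi$ is in the orbit of either $\phi'$ or its modification.
\end{proof}

Let $G$ be a group generated by a conjugacy class $\Lambda$.
Let $\cH$ be the monoid with generators $[x]$ for $x \in \Lambda$ and relations
\begin{align} \label{eq:Hurwitz}
[x][y] = [xyx^{-1}][x].
\end{align}
Its elements are words in $\Lambda$ up to Hurwitz moves.
We write $\bar u \in G$ for the product of the letters of a word $u$,
and ${}^g u$ for the result of conjugating all of them by $g \in G$.
One has
\begin{align} \label{eq:moves}
uv = ({}^{\bar u} v) u = v ({}^{\bar v^{-1}} u), \qquad {}^{\bar u} u = u
\end{align}
in $\cH$,
where the last equality is the action of the full twist braid.

\begin{proposition} \label{pr:stable}
Assume $H_2(G;\bQ)=0$.
Let $u$ and $v$ be words of the same length
such that $\bar u = \bar v$ is central,
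and such that the letters of each word generate $G$.
Then $u^k=v^k$ in $\cH$ for some $k>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:moves}, $u$ and $v$ are central in $\cH$.
Given a letter $x$ of $u$,
we can write $u=[x]u_1$.
Since $\bar u_1$ commutes with $x$,
one also has $u=u_1[x]$, and hence
\begin{align}
{}^x u = ({}^x u_1)[x] = [x]u_1 = u.
\end{align}
Thus $u$ is invariant under $G$,
so that it is divisible by $[y]$ for every $y \in \Lambda$.
It follows that the central localization $\cH[u^{-1}]$ is a group,
and therefore coincides with the group $\widehat G$ presented by \eqref{eq:Hurwitz}.
The same holds for $\cH[v^{-1}]$.

The kernel $R$ of $\widehat G \to G$ is central,
and the length gives an isomorphism $H_1(\widehat G;\bZ) \cong \bZ$.
The exact sequence
\begin{align}
H_2(G;\bZ) \to R \to H_1(\widehat G;\bZ)
\end{align}
shows that $uv^{-1} \in R$ has finite order.
After replacing $u$ and $v$ by the same power,
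we may assume $u=v$ in $\widehat G$.
Then one has $u^{j+1}=vu^j$ and $v^{j+1}=uv^j$ in $\cH$ for large $j$,
which gives $u^{2j}=u^jv^j=v^{2j}$.
\end{proof}

\section{Vanishing cycles of complete intersection curves} \label{sc:vanishing}

Fix pairwise coprime weights $w=(w_0,\ldots,w_3)$ with product $N$.
A \emph{form} is a weighted homogeneous polynomial for $\deg x_i=w_i$.
Fix sufficiently large pairwise coprime integers $d_0,d_1,d_2$
such that $2N$ divides $d_0$.

For $1 \le k \le 3$,
let $\cS_k$ be the set of sequences $s=(s_0,\ldots,s_{k-1})$
of forms in $x_0,\ldots,x_k$ with $\deg s_i=d_i$
which define a reduced curve in $\bC^{k+1}$.
The forms of degree $d_0$ have no common zero except the origin,
and the forms of any large degree have no common zero outside the coordinate axes.
By Bertini's theorem,
$\cS_k$ is Zariski open and dense in the space of all sequences.

For $s \in \cS_k$,
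let $T_s$ be the affine space of maps $f$
obtained from $s$ by adding terms of lower weighted degree,
and let $\Delta \subset T_s$ be the locus where $f^{-1}(0)$ is singular.
We recall some standard facts (see e.g.~\cite{Loo}).
The curves $f^{-1}(0)$ have isolated singularities,
and their family is trivial near infinity.
Truncating a smooth member gives the \emph{Milnor fiber} $C$,
and one has a monodromy representation
$\pi_1(T_s \setminus \Delta) \to \Mod(C)$.
Since the $d_i$ are large,
one can add arbitrary polynomials of ordinary degree at most three
to the components of $f$.
Hence $\Delta$ is an irreducible hypersurface,
whose general point gives a curve with one node.
The vanishing cycles therefore form a single orbit of the monodromy group,
and their Dehn twists generate this group.

We frame $C$ by the vector field dual to the Gelfand--Leray form
\begin{align} \label{eq:GL}
\frac{dx_0 \wedge \cdots \wedge dx_k}{df_0 \wedge \cdots \wedge df_{k-1}}.
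\end{align}
On a smoothing $zz'=\epsilon$ of a node
this is a unit times $dz/z$,
so that vanishing cycles have winding number zero.
We recognize vanishing cycles as follows:
\begin{itemize}
\item[$(*)$]
Suppose that a simple closed curve on $C$
can be transported along a path in $T_s$
inside the smooth loci of the fibers,
and that it shrinks to a node at the end of the path.
Then it is a vanishing cycle,
even if the fibers have other singular points.
\end{itemize}
Indeed,
one can remove the other singular points of the last fiber
by adding small quadratic terms centered at the node,
and then push the rest of the path off $\Delta$.

A connected subsurface $S \subset C$ of genus at least six is said to be \emph{full}
if every admissible curve of $S$ is a vanishing cycle.
This property passes to connected subsurfaces of genus at least six.

\begin{lemma} \label{lm:full}
A connected subsurface of genus at least six is full
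if and only if it has an assemblage of vanishing cycles.
If $S$ is full and a vanishing cycle $c$
meets $S$ in a single non-separating arc,
then a regular neighborhood of $S \cup c$ is full.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lm:assemblage}
and Theorem \ref{th:known}\eqref{it:generation},\eqref{it:transitive}.
For the second, append $c$ to an assemblage on $S$.
\end{proof}

If $C$ itself is full,
then the monodromy group is $G_\phi$,
and the vanishing cycles are exactly the admissible curves.

\begin{proposition} \label{pr:full}
For $1 \le k \le 3$,
the set of $s \in \cS_k$ with full Milnor fiber
is non-empty and open in the Euclidean topology.
\end{proposition}

\begin{proof}
Openness follows from Lemma \ref{lm:full},
since finitely many vanishing cycles persist under a small change of $s$.
By \cite[Theorem B]{PS},
every admissible curve is a vanishing cycle
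for a plane curve singularity which is not of type $A$ or $D$
and whose Milnor fiber has genus at least five.
This settles the case $k=1$.
For $k>1$ we use induction.

\smallskip
\emph{Step 1: A nodal model.}
Write $x=x_k$.
Take a general sequence $\tilde s=(s_0,\ldots,s_{k-2})$ of forms in $x_0,\ldots,x_k$
whose restriction $s^-$ to $x=0$ has full Milnor fiber,
and a general form $h_0$ of degree $d_{k-1}-w_k$.
Then $(\tilde s,x)$ and $(\tilde s,h_0)$ define reduced curves
meeting only at the origin,
so that
\begin{align}
s \coloneqq (\tilde s, xh_0) \in \cS_k.
\end{align}
We show that the Milnor fiber of $s$ is full.

Let $W \subset \bC^{k+1}$ be a smooth fiber of $\tilde s$,
and $h$ be the sum of $h_0$ and a general linear function.
The map $(x,h) \colon W \to \bC^2$ is finite.
All the curves
\begin{align}
K_a \coloneqq W \cap \{x=a\}, \qquad L_b \coloneqq W \cap \{h=b\}
\end{align}
have isolated singularities,
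so that $x$ and $h$ have finitely many critical points on $W$.
The zero divisor of $dx \wedge dh$ on $W$ is reduced,
by Bertini's theorem applied to the linear part of $h$.
Hence for general $a$ and $b$,
the curves $K_a$ and $L_b$ are transversal and avoid these critical points,
and $h|_{K_a}$ and $x|_{L_b}$ are proper Morse functions.

Fix a general $a$.
The curve $K_a$ is a smooth member of $T_{s^-}$.
Choose an assemblage of vanishing cycles on it,
together with paths in $T_{s^-}$ and families of curves
along which they shrink to nodes.
Then choose a general $b$ such that $|b|$ is much larger
than the values of $|h|$ on these families
and at the critical points of $h|_{K_a}$.

For small $\epsilon \ne 0$, the curve
\begin{align} \label{eq:smoothing}
W \cap \{ (x-a)(h-b)=\epsilon \}
\end{align}
is a smooth member of $T_s$,
and we take it as $C$.
It is the union of $K$, $L$, and one annular neck
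for each point of $Q \coloneqq K_a \cap L_b$,
where $K$ and $L$ are obtained from $K_a$ and $L_b$
by truncating and removing small disks around $Q$.
The ray $[1,\infty) b$ lifts under $h$
to disjoint arcs $\gamma_q \subset K$ for $q \in Q$,
running from the necks to the outer boundary.
For $J \subset Q$,
let $K_J$ be obtained from $K$
by removing thin neighborhoods of $\gamma_q$ for all $q \notin J$.
Then $K_Q=K$,
and $K_\emptyset$ is isotopic to the part $|h| \le |b|/2$ of $K$.

The chosen assemblage lies in this part.
Its curves are vanishing cycles of $s$ by $(*)$:
first let $\epsilon$ go to zero,
and then follow the chosen path in $T_{s^-}$
by adding terms independent of $x$ to the equations of $W$.
Hence $K_\emptyset$ is full.
The core $\nu_q$ of each neck is also a vanishing cycle by $(*)$.

\smallskip
\emph{Step 2: Vanishing cycles from tacnodes.}
Join $b$ to the critical values of $h|_{K_a}$ by embedded paths in $|h| \le |b|$,
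which are disjoint except at $b$
and whose interiors avoid the critical values of $h|_W$.
Each critical point has a \emph{thimble},
which is an arc in $K_a$ joining two distinct points of $Q$.
The thimbles have disjoint interiors and avoid the arcs $\gamma_q$,
and $K_a$ retracts onto the graph with vertex set $Q$ that they form.

We claim that each thimble $e$ extends to a vanishing cycle $c_e$
which consists of $e \cap K$,
one arc across each of the two necks at its ends,
and an arc in $L$.
Move $b$ along the path until it is close to the critical value $b_e$.
Near the critical point,
the Morse lemma with parameters gives coordinates $(x,z)$ on $W$ such that
$h=b_e+\varphi(x)+z^2$,
where $\varphi(a)=0$ and $\varphi'(a) \ne 0$.
After rescaling,
\eqref{eq:smoothing} is thus a small perturbation of
\begin{align}
x(x+z^2-1)=\epsilon.
\end{align}
For $-1/4<\epsilon<0$ this curve has a real oval,
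which shrinks to a node as $\epsilon \to -1/4$.
As $\epsilon \to 0$,
the oval tends to the union of two arcs joining the two nodes,
one on each component.
Now move $b$ back along the path, keeping $\epsilon$ small.
The decomposition into $K$, $L$, and the necks is preserved.
The points of $Q$ travel along the lifts of the path,
so that the arc on $K_a$ is stretched to $e$.
The claim follows from $(*)$.

By exchanging the roles of $x$ and $h$,
one similarly extends each thimble of $x|_{L_b}$
to a vanishing cycle,
whose intersection with $K$ is an arc joining two distinct necks.

\smallskip
\emph{Step 3: Adding the necks.}
Suppose that $K_J$ is full and $J \ne Q$.
There is a thimble $e$ in $K_a$ which has an end $q \notin J$
and does not separate $K_J$.
If $J = \emptyset$,
this holds because $K_\emptyset$ has positive genus,
while cutting it along all the thimbles leaves planar pieces.
If $J \ne \emptyset$,
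then the connectivity of the graph gives a thimble from $J$ to $Q \setminus J$,
and its ends lie on different boundary components of $K_J$.

By Lemma \ref{lm:full},
a regular neighborhood of $K_J \cup c_e$ is full.
The curve $\nu_q$ meets this neighborhood in the cocore of the new handle,
which is a non-separating arc.
Hence a regular neighborhood of $K_J \cup c_e \cup \nu_q$ is full.
It contains the union of $K_J$,
an annulus around $\nu_q$,
and the band along $c_e$ joining them inside the neck.
This union is isotopic to $K_{J \cup \{q\}}$,
which is therefore full.
By induction on $|J|$, the subsurface $K$ is full.

\smallskip
\emph{Step 4: Adding the other component.}
Up to a collar,
$C$ is obtained from the union of $K$ and the necks
by attaching disjoint $1$-handles along the thimbles of $x|_{L_b}$.
By Step 2,
the core of each handle extends to a vanishing cycle
by an arc joining two distinct boundary components of this union.
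Such an arc is non-separating,
and remains so after other handles are attached.
Repeated use of Lemma \ref{lm:full} shows that $C$ is full,
and Proposition \ref{pr:full} follows.
\end{proof}

\section{Lefschetz fibrations on degenerate hypersurfaces} \label{sc:fibration}

Let $w$ and $w'$ be as in Theorem \ref{th:main}.
By \eqref{eq:hypothesis},
they have the same product $N$
and the same elementary symmetric functions $e_1$ and $e_2$.
We use the same $d_0,d_1,d_2$ for both,
and indicate the objects attached to $w'$ by primes.
The group $\bC^\times$ acts on $\bC^4$ with weights $w$,
and on $\bC^3$ with weights $(d_0,d_1,d_2)$.
Let $Y \subset \bP(w)$ be the open set of free orbits,
whose complement consists of coordinate points.

By Proposition \ref{pr:full},
we can choose $s \in \cS_3$ with full Milnor fiber
satisfying the following generic conditions:
\begin{enumerate}
\item \label{it:axes}
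$s_0$ does not vanish identically on any coordinate axis.
\item \label{it:surface}
$(s_0,s_1)$ is a submersion along $\{s_0=s_1=0\} \setminus \{0\}$.
\item \label{it:Morse}
$(s_0,s_1)$ is a submersion along $A \coloneqq \{s_0=s_1=1\}$,
and $s_2|_A$ is a Morse function with distinct critical values.
\end{enumerate}
For the last condition,
note that $A$ embeds in $Y$ since $d_0$ and $d_1$ are coprime,
and that forms of large degree realize arbitrary $1$-jets at any two points of $Y$.

The set $P \coloneqq \{s=0\} \subset Y$ consists of
\begin{align}
n = d_0d_1d_2/N
\end{align}
reduced points.
For each $p \in P$,
choose a small slice in $\bC^4$ transversal to the orbit $p$.
The map $s$ sends it isomorphically to a neighborhood of $0 \in \bC^3$,
with inverse $\iota_p$.
This gives coordinates $y=(y_0,y_1,y_2)$ on $Y$ near $p$.
For every $c \in \bC^3$,
the $n$ ends of the curve $s^{-1}(c)$ are parametrized by
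\begin{align} \label{eq:ends}
t \mapsto t^{-1} \cdot \iota_p(t \cdot c), \qquad 0<|t| \ll 1.
\end{align}
We regard $\bC^3$ as a subspace of $T_s$ by $c \mapsto s-c$,
and use \eqref{eq:ends} to trivialize the ends over it.

Condition \eqref{it:surface} and the Euler identity show that
$s$ is a submersion along $\{s_0=s_1=0\} \setminus \{0\}$.
Hence for small $\delta>0$, the invariant open set
\begin{align}
V \coloneqq
\bigl\{ c \in \bC^3 \bigm| |c_0|^{1/d_0}, |c_1|^{1/d_1} < \delta |c_2|^{1/d_2} \bigr\}
\end{align}
contains no critical value of $s$ or $s'$.
The winding number of $c_2$ gives an isomorphism $\pi_1(V) \cong \bZ$.

Let $\ell \coloneqq \{(1,1)\} \times \bC$,
and take $C$ and $C'$ to be the truncated fibers
over a point of $\ell$ with large last coordinate.
A distinguished system of vanishing paths in $\ell$
gives a word $\bft$ of Dehn twists,
whose product $\theta$ is the monodromy along the generator of $\pi_1(V)$.

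\begin{lemma} \label{lm:words}
There is a diffeomorphism $C \cong C'$ respecting the coordinates \eqref{eq:ends}
under which
$\theta^{d_2}=(\theta')^{d_2}$,
and $\bft^M$ is Hurwitz equivalent to $(\bft')^M$
for every sufficiently divisible $M$.
\end{lemma}

\begin{proof}
In the coordinate \eqref{eq:ends},
the form \eqref{eq:GL} is a unit times $t^{m} dt/t$,
where
\begin{align}
m \coloneqq d_0+d_1+d_2-e_1.
\end{align}
Thus each boundary component has winding number $-m$,
and $\chi(C)=-nm$.
The same holds for $C'$,
so that the two surfaces are diffeomorphic,
and their framings can be deformed in collars to agree on the boundary.
Their genus is at least ten since the $d_i$ are large.
The integer $m$ is even,
because $d_0$ is even and $d_1,d_2,w_0,\ldots,w_3$ are odd.
By Lemma \ref{lm:identification},
we can identify $C$ with $C'$
so that the two monodromy groups are the same group $G=G_\phi$.
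The letters of $\bft$ and $\bft'$ then belong to the conjugacy class $\Lambda \subset G$
of twists along admissible curves.

The loop $e^{2\pi\sqrt{-1}\tau} \cdot c$ for $0 \le \tau \le 1$
represents $d_2 \in \pi_1(V)$.
The circle action trivializes the family over this loop,
and rotates each coordinate \eqref{eq:ends} once.
Hence $\theta^{d_2}$ and $(\theta')^{d_2}$
are the same product of boundary twists,
which is central in $G$.

The hypersurface $\Delta \subset T_s$ is homogeneous for positive weights,
and meets the $c_2$-axis only at the origin.
Its reduced equation is therefore monic in $c_2$.
The line $\ell$ is parallel to this axis,
and is transversal to $\Delta$ by condition \eqref{it:Morse}.
By the Zariski--van Kampen theorem,
$\pi_1(\ell \setminus \Delta) \to \pi_1(T_s \setminus \Delta)$ is surjective.
So the letters of $\bft$ generate $G$,
and likewise for $\bft'$.

The length of $\bft$ is the number of critical points of $s_2|_A$.
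The compact surface $\{s_0^{d_1}=s_1^{d_0}\} \subset Y$ has degree $d_0d_1/N$,
and is the union of $A$ and $\{s_0=s_1=0\}$.
On this surface, the degeneracy scheme of
$ds \colon \bigoplus_i \cO(w_i) \to \bigoplus_j \cO(d_j)$
is the critical scheme of $s_2|_A$.
By the Porteous formula,
its length is the coefficient of $z^2$ in
\begin{align}
\frac{d_0d_1}{N} \cdot \frac{\prod_{i=0}^3 (1-w_iz)}{\prod_{j=0}^2 (1-d_jz)}.
\end{align}
This depends on $w$ only through $e_1$, $e_2$, and $N$,
so that $\bft$ and $\bft'$ have the same length.
Now Theorem \ref{th:known}\eqref{it:H2} allows us
to apply Proposition \ref{pr:stable} to $\bft^{d_2}$ and $(\bft')^{d_2}$.
\end{proof}

Fix a multiple $M$ of $d_2$ as in Lemma \ref{lm:words},
and set $d \coloneqq Md_0d_1$.
Every sufficiently divisible integer is of this form.
Choose distinct $\lambda_1,\ldots,\lambda_M$ close to $1$,
then a small $\epsilon_0 \ne 0$, and set
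\begin{align}
F(y) \coloneqq \prod_{j=1}^M \bigl( y_1^{d_0}-\lambda_j y_0^{d_1} \bigr) - \epsilon_0 y_2^{d/d_2}.
\end{align}
This polynomial has degree $d$ and an isolated critical point.
The curve $B \coloneqq \{F=0\} \subset \bP(d_0,d_1,d_2)$
is smooth and connected, and avoids the coordinate points,
so that
$
\widehat B \coloneqq F^{-1}(0) \setminus \{0\}
$
is a principal $\bC^\times$-bundle over $B$.

Take a disk in $\ell$ whose boundary and complement lie in $V$.
For small $\epsilon_0$,
the surface $\widehat B$ contains $M$ holomorphic disks close to it,
one for each factor in $F$.
They project isomorphically to disjoint disks $\bD_1,\ldots,\bD_M \subset B$,
and the part of $\widehat B$ over the rest of $B$ lies in $V$.

Consider the hypersurface
\begin{align}
Z \coloneqq \{F(s)=0\} \subset \bP(w)
\end{align}
of degree $d$.
It lies in $Y$,
since $s$ maps the points outside $Y$ to $[1:0:0] \notin B$.
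Near each $p \in P$ it is given by $F(y)=0$.
The map
\begin{align}
\pi \colon Z \setminus P \to B, \qquad [x] \mapsto [s(x)]
\end{align}
has fiber $s^{-1}(c)$ over $[c]$.
It is a Lefschetz fibration with smooth total space,
whose critical values are distinct and lie in the disks $\bD_j$.
We identify $P$ with $P'$
by the bijection between the ends in Lemma \ref{lm:words}.

\begin{proposition} \label{pr:fibration}
There are a disk $\bD \subset B$
and a diffeomorphism $\beta_0$ supported in its interior,
carrying the critical values of $\pi$ to those of $\pi'$,
with the following property.
Let $\beta$ be holomorphic near the critical values,
and isotopic to $\beta_0$ relative to them and to $B \setminus \bD$.
Let $\hat\beta$ be a lift of $\beta$
to an automorphism of the bundle $\widehat B$, supported over $\bD$.
Then there is an orientation-preserving diffeomorphism
\begin{align}
\Psi \colon Z \setminus P \to Z' \setminus P', \qquad \pi' \circ \Psi = \beta \circ \pi,
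\end{align}
which is holomorphic near the critical points
and is given by $y \mapsto \hat\beta(y)$ near $P$.
\end{proposition}

\begin{proof}
Let $U \subset B$ be a small disk disjoint from the $\bD_j$.
Extend the given lifts of the $\bD_j$
to a smooth section $\xi$ of $\widehat B$ over $B \setminus U$.
This trivializes the ends of both fibrations over $B \setminus U$,
and hence gives two monodromy representations into $G$.
On $B^\circ \coloneqq B \setminus (U \cup \bD_1 \cup \cdots \cup \bD_M)$,
they are $\theta^\kappa$ and $(\theta')^\kappa$,
where $\kappa \in H^1(B^\circ;\bZ)$ is the winding number of $y_2 \circ \xi$.
One has $\kappa(\partial\bD_j)=1$ for all $j$.

Take a disk in $B \setminus U$ containing all the $\bD_j$,
and curves in $B \setminus U$ outside this disk
which form a symplectic basis of $H_1(B;\bZ)$.
Pushing $\bD_1$ along a loop $\gamma$ acts on $H_1(B^\circ;\bZ)$ by
\begin{align}
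a \mapsto a \pm (a \cdot \gamma) [\partial\bD_1].
\end{align}
We can choose $\gamma$ so that $\kappa$ vanishes on the images of the basis curves.
Let $\bD$ be the image of the disk.
Since $\kappa(\partial\bD)=M$,
the class $\kappa$ is divisible by $d_2$ on $B \setminus (U \cup \bD)$.
The two representations therefore agree there, by Lemma \ref{lm:words}.

Over $\bD$,
the monodromy of $\pi$ is given by a product
of $M$ conjugates of $\bft$ by powers of $\theta$.
This word is Hurwitz equivalent to $\bft^M$ by \eqref{eq:moves},
and similarly for $\pi'$.
Hurwitz moves are induced by diffeomorphisms of $\bD$ relative to the boundary.
Hence Lemma \ref{lm:words} gives a diffeomorphism $\beta_0$
which intertwines the two representations over $B \setminus U$.

The section $\hat\beta \circ \xi \circ \beta^{-1}$
is homotopic to $\xi$ relative to the complement of $\bD$,
so that we may use it to trivialize the ends of $\pi'$.
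Lefschetz fibrations with trivialized ends
and non-separating vanishing cycles
are determined by their monodromy \cite{Kas,Mat},
which gives $\Psi$ over $B \setminus U$.
In this classification,
the isomorphism near a singular fiber is obtained
by identifying Morse charts at the two critical points
and extending over the trivial bundles outside the charts.
Since $\beta$ is holomorphic near the critical values,
we can use holomorphic Morse charts.

Over $U$, both fibrations are trivial,
and we trivialize their ends by a common local section of $\widehat B$.
The restriction of $\Psi$ to $\partial U$
is then a loop of compactly supported diffeomorphisms of the fiber.
It is null-homotopic,
since the components of this diffeomorphism group are contractible \cite{ES}.
So $\Psi$ extends over $U$.
\end{proof}

\section{Contactomorphisms from Lefschetz fibrations} \label{sc:symplectic}

\subsection{}
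We keep the notation of Section \ref{sc:fibration}.
Normalize the standard contact form on $S^7$
so that its Reeb flow is the circle action with weights $w$ and period one.
Its differential descends to a K\"ahler form $\omega$ on $Y$
in the class $H \coloneqq c_1(\cO(1))$.
The manifold $\Sigma(d/w)$ is a principal circle bundle
over the Fermat surface $X \subset Y$ of degree $d$,
and the contact form is a connection with curvature $\omega|_X$.

The surface $X$ is simply connected, since $\Sigma(d/w)$ is.
A circle bundle with connection over a simply connected manifold
is determined up to isomorphism by its curvature.
Hence Theorem \ref{th:main} is a consequence of the following:

\begin{proposition} \label{pr:symplectic}
$(X,\omega)$ and $(X',\omega')$ are symplectomorphic.
\end{proposition}

The rest of this section is the proof of Proposition \ref{pr:symplectic}.

\subsection{}
Choose an area form $\omega_B$ in the class $c_1(\cO(1)|_B)$
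whose K\"ahler metric is flat near the critical values of $\pi$ and $\pi'$.
We may isotope $\beta_0$
to be an isometry near the critical values,
and then to be area-preserving by Moser's argument.
Let $\beta$ be the result.
As a compactly supported area-preserving diffeomorphism of a disk,
it is the time-one map of a Hamiltonian $h_\vartheta$
for $0 \le \vartheta \le 1$, supported in $\bD$.

There is a function $\tau$ on $\widehat B$
such that $\tau(t \cdot y)=\tau(y)+\log|t|$
and $dd^c\tau$ is the pull-back of $\omega_B$,
where $d^c$ is normalized so that $\alpha \coloneqq d^c\tau$
has period one along the orbits of the circle.
The form $\alpha$ is a contact form on each level set of $\tau$.
The pull-back of $h_\vartheta$, regarded as a contact Hamiltonian,
generates bundle automorphisms of $\widehat B$ preserving $\tau$ and $\alpha$.
Let $\hat\beta$ be the time-one map,
and $\Psi$ be the diffeomorphism given by Proposition \ref{pr:fibration}.

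\subsection{} \label{sc:sigma}
We construct a semi-positive form $\sigma$ on $Z$.
Take $\tau_0<\tau_1 \ll 0$,
so that $\Psi=\hat\beta$ on the punctured neighborhood $\{\tau \le \tau_1\}$
of each $p \in P$.
Let $\psi(\tau)$ be a smooth function
which equals $\tau$ for $\tau \ge \tau_1$,
satisfies $\psi'>0$ and $\psi''>0$ for $\tau<\tau_1$,
and has a finite limit $\psi_0$ at $-\infty$.
For small $a>0$,
let $\tilde\psi$ be a regularized maximum of
\begin{align}
\psi(\tau(y)) \quad \text{and} \quad \psi_0+a(1+\|y\|^2)
\end{align}
on $\{\tau \le \tau_1\}$,
which equals the first function for $\tau \ge \tau_0$
and the second near $y=0$.
It is strictly plurisubharmonic for $\tau<\tau_1$.
Set $\sigma \coloneqq dd^c\tilde\psi$ on these neighborhoods,
and $\sigma \coloneqq \pi^*\omega_B$ elsewhere.

The form $\sigma$ is a closed semi-positive $(1,1)$-form on $Z \setminus P$,
which vanishes only at the critical points of $\pi$.
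On a small ball $O_p \subset Y$ around each $p \in P$,
we extend it by the K\"ahler form $a \, dd^c\|y\|^2$.
It is the curvature of a Hermitian metric on $\cO(1)$,
namely the metric pulled back from $B$,
with its local weight $\tau$ in the trivialization $\iota_p$ replaced by $\tilde\psi$.
Define $\sigma'$ on $Z'$ using the same functions.

\subsection{}
On $\{\tau_0 \le \tau<\tau_1\}$, one has $\sigma=d(\psi'(\tau)\alpha)$,
so that this region is a part of a symplectization.
Let $\zeta(\tau)$ be zero near $\tau_0$ and one near $\tau_1$.
The Hamiltonian $\zeta(\tau)\psi'(\tau)\pi^*h_\vartheta$ is invariant under the circle,
and hence its flow preserves $\tau$.
Its time-one map is the identity near $\tau_0$ and $\hat\beta$ near $\tau_1$.
By gluing this map to the identity on the inside and to $\Psi$ on the outside,
we obtain an orientation-preserving diffeomorphism
\begin{align} \label{eq:Phi}
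\Phi \colon Z \setminus P \to Z' \setminus P', \qquad \Phi^*\sigma'=\sigma.
\end{align}
It is holomorphic near the critical points of $\pi$.
After shrinking the balls $O_p$,
it is the identity in the coordinates $y$ on $Z \cap O_p$,
and we extend it by the identity to $O_p$.

\subsection{} \label{sc:path}
For $0 \le \vartheta \le 1$ and $\delta>0$, set
\begin{align}
\eta_\vartheta \coloneqq (1-\vartheta)\omega+\vartheta\Phi^*\omega', \qquad
\Omega_\vartheta \coloneqq \frac{\sigma+\delta\eta_\vartheta}{1+\delta}.
\end{align}
On the balls $O_p$ and near the critical points of $\pi$,
the map $\Phi$ is holomorphic,
so that $\Omega_\vartheta$ is K\"ahler.
On the remaining compact part of $Z$,
one has $\sigma^2 \ge 0$, $\sigma \wedge \omega>0$,
and $\sigma \wedge \Phi^*\omega'=\Phi^*(\sigma' \wedge \omega')>0$.
Hence
\begin{align}
(\sigma+\delta\eta_\vartheta)^2
=\sigma^2+2\delta\,\sigma \wedge \eta_\vartheta+\delta^2\eta_\vartheta^2>0
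\end{align}
for all $\vartheta$ if $\delta$ is small.
The segment from $\omega$ to $\Omega_0$ consists of K\"ahler forms,
and the segment from $\Omega_1$ to $\Phi^*\omega'$
consists of pull-backs of K\"ahler forms by $\Phi$.
Altogether, we obtain a path of symplectic forms on $Z \setminus P$
from $\omega$ to $\Phi^*\omega'$,
which extends to a path of K\"ahler forms on each $O_p$.

\subsection{}
It remains to smooth the singular points.
Let $g$ be a smooth section of $\cO(d)$ on $\bP(w)$
which is holomorphic and non-zero near $P$, and set
\begin{align}
X_{g,\epsilon} \coloneqq \{F(s)=\epsilon g\}.
\end{align}
For small $\epsilon \ne 0$, this is a symplectic submanifold of $(Y,\omega)$.
Indeed, it is $C^1$-close to $Z$ outside any fixed neighborhood of $P$.
Near $P$ it is a complex submanifold,
since the Euler vector field $E=\sum_j d_jy_j\partial/\partial y_j$ satisfies
\begin{align}
E(F/g)=(F/g)(d-Eg/g),
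\end{align}
and $Eg$ vanishes at the origin.
The bound on $\epsilon$ is uniform along a path of such sections,
and any two such sections are joined by a path.

If $g$ is holomorphic,
then $X_{g,\epsilon}$ belongs to the connected family
of smooth compact hypersurfaces of degree $d$ in $Y$,
which contains $X$.
Moser's theorem thus shows that
$(X_{g,\epsilon},\omega)$ is symplectomorphic to $(X,\omega)$
for every $g$ and small $\epsilon$.
The same holds for $w'$.

\subsection{}
Take $g$ to be supported in the balls $O_p$,
and given in the trivializations $\iota_p$
by a cut-off function of $y$ equal to one near the origin.
Define $g'$ by the same function.
Then $X_{g,\epsilon}$ coincides with $Z$ outside the balls,
and $\Phi$ restricts to a diffeomorphism
\begin{align}
X_{g,\epsilon} \to X'_{g',\epsilon}.
\end{align}
For small $\epsilon$,
all the forms in the path of Section \ref{sc:path} are symplectic on $X_{g,\epsilon}$,
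since this surface is complex near $P$ and $C^1$-close to $Z$ elsewhere.

By Section \ref{sc:sigma},
both $\sigma$ and $\omega$ represent $H$ on $X_{g,\epsilon}$,
and both $\sigma'$ and $\omega'$ represent $H'$ on $X'_{g',\epsilon}$.
Together with \eqref{eq:Phi}, this gives
\begin{align}
[\Phi^*\omega']=[\Phi^*\sigma']=[\sigma]=[\omega],
\end{align}
so that the cohomology class is constant along the path.
Another application of Moser's theorem gives
\begin{align}
(X,\omega) \cong (X_{g,\epsilon},\omega) \cong (X_{g,\epsilon},\Phi^*\omega')
\cong (X'_{g',\epsilon},\omega') \cong (X',\omega').
\end{align}
This proves Proposition \ref{pr:symplectic}, and hence Theorem \ref{th:main}.
\qed

\end{document}
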